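\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mesh}[2]{%
 \begin{tikzpicture}[scale=0.22,baseline={([yshift=-0.5ex]current bounding box.center)}]
 \foreach \x/\y in {#2} \fill[gray!55] (\x,\y) rectangle +(1,1);
 \draw (0.01,0.01) grid (2.99,2.99);
 \foreach \x/\y in {#1} \filldraw (\x,\y) circle (6pt);
 \end{tikzpicture}}
\newcommand{\up}[1]{\mesh{1/1,2/2}{#1}}
\newcommand{\dn}[1]{\mesh{1/2,2/1}{1/0,2/0,#1}}
\newcommand{\pat}[1]{\langle #1\rangle}
\newcommand{\AREC}{\operatorname{AREC}}
\newcommand{\erec}{\operatorname{erec}}
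\newcommand{\Nr}{\mathrm{Nr.}\,}

\begin{document}

\title[Equidistributions of mesh patterns: a short proof]
{A short proof of Han and Zeng's equidistributions of mesh patterns of length two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Zeng settled four conjectures of Kitaev and Zhang on mesh patterns of length two by means of two involutions on permutations. We obtain both of their theorems from one short argument. A permutation is cut after its antirecords and the pieces are encoded by ranks, as in the Lehmer code. Each involution then acts on the pieces of the code separately, by a reflection.
\end{abstract}

\maketitle

\section{Introduction}

Many familiar permutation statistics count configurations of points subject to the condition that certain regions of the diagram be empty. The mesh patterns of Br\"and\'en and Claesson~\cite{BC} give a common language for such statistics. Only patterns of length two are needed here.

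Let $S_n$ be the set of permutations of $[n]=\{1,\dots,n\}$, and draw $\pi\in S_n$ as the set of points $(t,\pi(t))$. The horizontal and vertical lines through the points at two positions $j<i$ divide the diagram into nine \emph{boxes}. We write $xy$ for the box in column $x$ and row $y$, where columns are numbered $0,1,2$ from the left and rows $0,1,2$ from the bottom. A \emph{mesh pattern} of length two is a pair $p=(\tau,R)$, where $\tau\in\{12,21\}$ and $R$ is a set of boxes, drawn shaded. The pair $(j,i)$ is an \emph{occurrence} of $p$ if $\pi(j)\pi(i)$ is ordered like $\tau$ and no other point of $\pi$ lies in a box of $R$. The number of occurrences is denoted by $p(\pi)$.

Hilmarsson et al.~\cite{Hil} studied the avoidance of these patterns, and Kitaev and Zhang~\cite{KZ} their distributions. The latter conjectured a continued fraction for pattern Nr.~3, as well as the equidistribution of Nr.~23 with Nr.~24, of Nr.~48 with Nr.~50, and of Nr.~53 with Nr.~54 (see Table~\ref{tab}). Han and Zeng~\cite{HZ} deduced these four statements from two theorems, each asserting the existence of an involution. Their results are part of the classification of the distributions of length two, which was carried further in \cite{SKZ,FFKLSS} and completed by Zhang and Zhao~\cite{ZZ}. We know of no proof of the two theorems other than the original one. The purpose of this note is to give a simpler proof, common to both.

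For a set $X$ of boxes in rows $1$ and $2$, put
\[
\pat{X}=(21,\;X\cup\{10,20\}),
\]
and let $X^*$ be obtained from $X$ by exchanging rows $1$ and $2$. For instance, $\pat{01,12}=\dn{0/1,1/2}$ and $\{01,12\}^*=\{02,11\}$.

Let $\pi^r=\pi(n)\cdots\pi(1)$ and $\theta(\pi)=(\pi^{-1})^r$. Both operations exchange the underlying patterns $12$ and $21$. Reversal moves box $(x,y)$ to $(2-x,y)$, and $\theta$ moves it to $(2-y,x)$. This gives the last column of Table~\ref{tab}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.7}
\centering
\begin{tabular}{|c|c|l|l|}
\hline
Nr. & $p=(12,R)$ & $R$ & $p(\pi)$ equals\\
\hline\hline
3 & \up{0/0,0/1,1/2} & $00,01,12$ & $\pat{01}(\theta(\pi))$\\
48 & \up{0/0,0/1,1/2,2/1,2/2} & $00,01,12,21,22$ & $\pat{01,02,12}(\theta(\pi))$\\
50 & \up{0/0,0/1,1/1,1/2,2/2} & $00,01,11,12,22$ & $\pat{01,02,11}(\theta(\pi))$\\
53 & \up{0/0,0/1,1/2,2/1} & $00,01,12,21$ & $\pat{01,12}(\theta(\pi))$\\
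54 & \up{0/0,0/1,1/1,2/2} & $00,01,11,22$ & $\pat{02,11}(\theta(\pi))$\\
\hline
23 & \up{0/0,0/2,1/0,1/1,1/2} & $00,02,10,11,12$ & $\pat{11,12,22}(\pi^r)$\\
24 & \up{0/0,0/1,1/0,1/1,1/2} & $00,01,10,11,12$ & $\pat{11,12,21}(\pi^r)$\\
\hline
\end{tabular}
\medskip
\caption{The patterns in the four conjectures, numbered as in \cite{Hil,KZ}.}
\label{tab}
\end{table}

A position $i$ of $\pi$ is
\begin{itemize}
\item a \emph{record} if $\pi(i)$ is larger than every letter to its left;
\item an \emph{antirecord} if $\pi(i)$ is smaller than every letter to its right;
\item an \emph{exclusive record} if it is a record but not an antirecord.
\end{itemize}
We write $\erec(\pi)$ for the number of exclusive records and $\AREC(\pi)=(i_1,\dots,i_l)$ for the increasing sequence of antirecords. Thus $i_l=n$, and we set $i_0=0$.

\begin{lemma}\label{lem:pairs}
The occurrences of $\pat{\varnothing}$ in $\pi$ are the pairs $(j,i_k)$ with $1\le k\le l$ and $i_{k-1}<j<i_k$. In particular, $\pat{02}(\pi)=\erec(\pi)$.
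\end{lemma}

\begin{proof}
A pair $j<i$ is an occurrence exactly when $\pi(i)$ is the smallest of $\pi(j),\dots,\pi(n)$, that is, when $i$ is the first antirecord in $\{j,\dots,n\}$. Box $02$ of such a pair is empty exactly when $j$ is a record.
\end{proof}

\begin{theorem}\label{main1}
There is an involution $\Phi$ on $S_n$, preserving $\AREC$, such that
\[
\pat{X}(\pi)=\pat{X^*}(\Phi(\pi))
\qquad\text{for all $\pi\in S_n$ and all $X\subseteq\{01,02,11,12\}$.}
\]
\end{theorem}

The choices $X=\{01\}$, $\{01,02,12\}$ and $\{01,12\}$ give the first theorem of Han and Zeng \cite[Theorem~1.6]{HZ}:
\begin{equation}\label{eq:HZ1}
\Bigl(\dn{0/1},\ \dn{0/1,0/2,1/2},\ \dn{0/1,1/2}\Bigr)(\pi)
=\Bigl(\dn{0/2},\ \dn{0/1,0/2,1/1},\ \dn{0/2,1/1}\Bigr)(\Phi(\pi)).
\end{equation}

\begin{corollary}\label{cor:triple}
The triples $(\Nr3,\Nr48,\Nr53)$ and $(\erec\circ\,\theta,\Nr50,\Nr54)$ have the same distribution on $S_n$.
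\end{corollary}

\begin{proof}
By \eqref{eq:HZ1}, Table~\ref{tab} and Lemma~\ref{lem:pairs}, the involution $\theta^{-1}\circ\Phi\circ\theta$ carries the first triple to the second.
\end{proof}

This is \cite[Corollary~1.7]{HZ}, where $\erec$ must be read as $\erec\circ\,\theta$, as the case $n=2$ shows.

\begin{corollary}[{\cite[Corollary~1.8]{HZ}}]\label{cor:cf}
With $\alpha_{2k-1}=k$ and $\alpha_{2k}=y+k-1$, we have
\[
\sum_{n\ge0}t^n\sum_{\pi\in S_n}y^{\Nr3(\pi)}
=\cfrac{1}{1-\cfrac{\alpha_1t}{1-\cfrac{\alpha_2t}{1-\cdots}}}\,.
\]
\end{corollary}

\begin{proof}
By a theorem of Dumont and Kreweras~\cite{DK}, up to reverse-complementation (see also \cite{SZ}), the right-hand side equals $\sum_{n\ge0}t^n\sum_{\pi\in S_n}y^{\erec(\pi)}$. Now apply Corollary~\ref{cor:triple}.
\end{proof}

\begin{theorem}\label{main2}
There is an involution $\Psi$ on $S_n$, preserving $\AREC$, such that
\[
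\pat{X}(\pi)=\pat{X^*}(\Psi(\pi))
\qquad\text{for all $\pi\in S_n$ and all $X\subseteq\{11,12,21,22\}$.}
\]
\end{theorem}

The choices $X=\{22\}$, $\{11,22\}$ and $\{11,12,22\}$ give their second theorem \cite[Theorem~1.9]{HZ}:
\begin{equation}\label{eq:HZ2}
\Bigl(\dn{2/2},\ \dn{1/1,2/2},\ \dn{1/1,1/2,2/2}\Bigr)(\pi)
=\Bigl(\dn{2/1},\ \dn{1/2,2/1},\ \dn{1/1,1/2,2/1}\Bigr)(\Psi(\pi)).
\end{equation}
By Table~\ref{tab}, the last components show that Nr.~23 and Nr.~24 are equidistributed.

The idea of complementing the letters above an antirecord is due to Han and Zeng, and our maps turn out to be theirs (Remark~\ref{rem:same}). Complementation is also used for patterns of length three in~\cite{FFKL}. In \cite{HZ} each involution is a product of two complementations per antirecord, so that one has to prove commutation relations and follow the patterns through the product, once for $\Phi$ and once for $\Psi$. What we add is a change of coordinates, a block version of the classical Lehmer code~\cite{Leh}. In these coordinates each map is defined in one step and is visibly an involution, and a single observation handles all the patterns.

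Section~\ref{sec:proof} contains the proof of Theorems~\ref{main1} and~\ref{main2}, which uses no outside result. In Section~\ref{sec:remark} we describe $\Psi$ and the patterns Nr.~23 and Nr.~24 in terms of the ordinary Lehmer code.

\section{Proof of Theorems~\ref{main1} and~\ref{main2}}\label{sec:proof}

Fix integers $0=i_0<i_1<\dots<i_l=n$. For $1\le k\le l$, define the \emph{block} $I_k=\{i_{k-1}+1,\dots,i_k\}$ and its \emph{window}
\[
W_k=\begin{cases}
I_1\cup\dots\cup I_k&\text{in the \emph{left case}, which will give $\Phi$,}\\
I_k\cup\dots\cup I_l&\text{in the \emph{right case}, which will give $\Psi$.}
\end{cases}
\]
Put $n_k=|W_k|$. For $\pi\in S_n$, let $\pi_k\colon W_k\to[n_k]$ be the bijection sending $t$ to the rank of $\pi(t)$ in the set $\pi(W_k)$, the smallest element having rank~$1$. The \emph{code} of $\pi$ is the sequence of words $(C_1,\dots,C_l)$, where
\[
C_k=\pi_k(i_{k-1}+1)\cdots\pi_k(i_k).
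\]
We denote the last letter of $C_k$ by $m_k$.

\begin{lemma}\label{lem:code}
\begin{enumerate}
\item Every sequence $(C_1,\dots,C_l)$ in which $C_k$ is a word of $|I_k|$ distinct letters from $[n_k]$ is the code of exactly one $\pi\in S_n$.
\item We have $\AREC(\pi)=(i_1,\dots,i_l)$ if and only if each $m_k$ is the smallest letter of $C_k$ and
\[
m_1<\dots<m_l\quad\text{(left case)},\qquad
m_1=\dots=m_l=1\quad\text{(right case)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fill the blocks with letters, in decreasing order of window size. When the turn of $I_k$ comes, the vacant positions are those of $W_k$. So $\pi(W_k)$ is the set of the $n_k$ unused letters, and $C_k$ prescribes which of them go into $I_k$ and in what order.

(2) The antirecords are $i_1,\dots,i_l$ if and only if each $\pi(i_k)$ is the smallest letter in its block and $\pi(i_1)<\dots<\pi(i_l)$. In the right case this says that each $\pi(i_k)$ is the smallest letter in its window. In the left case, if $k\ge2$ and $\pi(i_k)$ is smallest in its block, then exactly $m_k-1$ letters of $\pi(W_{k-1})$ are below it. Hence $\pi(i_{k-1})<\pi(i_k)$ is equivalent to $m_{k-1}\le m_k-1$.
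\end{proof}

Now let $\pi\in S_n$, and take its code with respect to $(i_1,\dots,i_l)=\AREC(\pi)$. Let $\rho_k$ be the involution of $[n_k]$ that reverses the letters above $m_k$:
\[
\rho_k(a)=\begin{cases}a&\text{if $a\le m_k$,}\\ n_k+m_k+1-a&\text{if $a>m_k$.}\end{cases}
\]
Applying $\rho_k$ letter by letter, define $\sigma\in S_n$ to be the permutation with code
\begin{equation}\label{eq:def}
\bigl(\rho_1(C_1),\dots,\rho_l(C_l)\bigr).
\end{equation}
We set $\Phi(\pi)=\sigma$ in the left case and $\Psi(\pi)=\sigma$ in the right case.

\begin{proof}[Proof of Theorems~\ref{main1} and~\ref{main2}]
The word $\rho_k(C_k)$ still ends with $m_k$, which is still its smallest letter. By Lemma~\ref{lem:code}, $\AREC(\sigma)=\AREC(\pi)$. So $\sigma$ has the same blocks and the same maps $\rho_k$ as $\pi$, and repeating the construction returns $\pi$. Thus $\Phi$ and $\Psi$ are involutions.

By Lemma~\ref{lem:pairs}, the occurrences of $\pat{\varnothing}$ in $\pi$ and in $\sigma$ are the same pairs $(j,i_k)$. Fix one of them. Let $x\in\{0,1\}$ in the left case and $x\in\{1,2\}$ in the right case, and let $K$ be the set of positions in column $x$. Then $K\subseteq W_k$, and $K$ contains either all or none of $W_k\setminus I_k$. The bijections $\sigma_k$ and $\rho_k\circ\pi_k$ from $W_k$ to $[n_k]$ agree on $I_k$ by \eqref{eq:def}, so they also map $W_k\setminus I_k$ onto the same set. Therefore
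\[
\sigma_k(K)=\rho_k(\pi_k(K))\qquad\text{as sets.}
\]
Put $b=\pi_k(j)$, so that $b>m_k$ and $\sigma_k(j)=\rho_k(b)$. The map $\rho_k$ sends the letters strictly between $m_k$ and $b$ onto those above $\rho_k(b)$, and the letters above $b$ onto those strictly between $m_k$ and $\rho_k(b)$. Writing $|xy|_\pi$ for the number of points of $\pi$ in box $xy$ of the pair $(j,i_k)$, we obtain
\begin{equation}\label{eq:boxes}
|x1|_\pi=|x2|_\sigma\qquad\text{and}\qquad|x2|_\pi=|x1|_\sigma .
\end{equation}
Hence $(j,i_k)$ is an occurrence of $\pat{X}$ in $\pi$ if and only if it is an occurrence of $\pat{X^*}$ in $\sigma$, for every $X$ allowed in the respective theorem.
\end{proof}

\begin{example}
We use the two permutations treated in \cite{HZ}, with a bar between consecutive blocks. In the left case,
\[
2571\,|\,89463\ \xrightarrow{\text{code}}\ (2341,\,89463)
\ \xrightarrow{\ \rho\ }\ (4321,\,54973)
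\ \xrightarrow{\text{decode}}\ 8621\,|\,54973.
\]
For the pair of positions $(5,9)$, the boxes $01,02,11,12$ contain $2,0,2,1$ points at the start and $0,2,1,2$ points at the end. In the right case,
\[
931\,|\,582\,|\,674\ \xrightarrow{\text{code}}\ (931,\,361,\,231)
\ \xrightarrow{\ \rho\ }\ (281,\,521,\,321)
\ \xrightarrow{\text{decode}}\ 281\,|\,743\,|\,965.
\]
\end{example}

\begin{remark}\label{rem:same}
The $k$th factor of either involution in \cite{HZ} complements the letters above $\pi(i_k)$ first in $W_k$ and then in $W_k\setminus I_k$. The second operation restores the relative order of the letters in $W_k\setminus I_k$, and nothing outside $W_k$ moves. So this factor replaces $C_k$ by $\rho_k(C_k)$ and leaves the other words of the code unchanged. It follows that all the factors commute and that their product is \eqref{eq:def}.
\end{remark}

\section{A remark on patterns Nr.~23 and Nr.~24}\label{sec:remark}

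The ordinary Lehmer code of $\pi$ is the sequence $(c_1,\dots,c_n)$ with
\[
c_j(\pi)=\#\{t>j:\pi(t)<\pi(j)\}\in\{0,\dots,n-j\},
\]
and it determines $\pi$. Its zeros mark the antirecords. If $i_{k-1}<j<i_k$, then $c_j(\pi)=1+|11|_\pi+|21|_\pi$, while \eqref{eq:boxes} gives $c_j(\Psi(\pi))=1+|12|_\pi+|22|_\pi$. These four boxes contain $n-j-1$ points in all. Consequently $\Psi$ is negation of the Lehmer code:
\[
c_j(\Psi(\pi))\equiv-c_j(\pi)\pmod{n-j+1}\qquad(1\le j\le n).
\]

The reversed forms $\pat{11,12,21}$ and $\pat{11,12,22}$ of Nr.~24 and Nr.~23 count the indices $j<n$ with $(c_j,c_{j+1})=(1,0)$ and $(c_j,c_{j+1})=(n-j,0)$, respectively. Prefixing one of the $n$ possible values of $c_1$ to a code $(c_2,\dots,c_n)$ creates a new occurrence only when $c_2=0$, and then for exactly one value. Since a zero starts no occurrence, the polynomial $A_n(y)=\sum_{\pi\in S_n}y^{p(\pi)}$ satisfies, for either pattern $p$,
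\[
A_0(y)=A_1(y)=1,\qquad A_n(y)=nA_{n-1}(y)+(y-1)A_{n-2}(y)\quad(n\ge2).
\]
We record this recurrence as an illustration and claim no priority for it.

\end{document}
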